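# A short proof of the transitivity theorems for subdivision graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daneshkhah, Devillers and Praeger proved that, for a connected graph $\Sigma$ of diameter $d$ and for $s\le 2d-1$, the subdivision graph of $\Sigma$ is locally $(G,s)$-distance transitive if and only if $\Sigma$ is $(G,\lceil (s+1)/2\rceil)$-arc transitive. We prove this, and its companion for local arc transitivity, from the definitions and one short lemma. The same lemma handles the boundary case $s=2d$. This gives a self-contained proof of their classification for large $s$, which originally used the classification of finite simple groups. We also recover their classification for $s\le5$ and add one missing example.

## 1. Introduction

Throughout, $\Sigma$ is a connected simple graph with at least one edge, $\rho$ is its distance function, $d$ is its diameter, and $G\le\operatorname{Aut}\Sigma$. The *subdivision graph* $\Gamma$ has vertex set $V(\Sigma)\cup E(\Sigma)$, with each edge of $\Sigma$ joined to its two ends. The words "vertex" and "edge" will refer to $\Sigma$, and the vertices of $\Gamma$ are called *points*.

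An *$i$-arc* of a graph, or an *arc of length $i$*, is a walk $(v_0,\dots,v_i)$ with $v_{j-1}\ne v_{j+1}$ for $0<j<i$. Its *span* is the distance from $v_0$ to $v_i$. It is a *geodesic* if its span is $i$.

- $\Sigma$ is *$(G,t)$-arc transitive* if $G$ is transitive on its $i$-arcs for $1\le i\le t$.
- $\Gamma$ is *locally $(G,s)$-arc transitive* if, for every point $x$ and $1\le j\le s$, the stabiliser $G_x$ is transitive on the $j$-arcs of $\Gamma$ starting at $x$.
- $\Gamma$ is *locally $(G,s)$-distance transitive* if, for every point $x$ and $1\le j\le s$, the stabiliser $G_x$ is transitive on the points at distance $j$ from $x$.

An action on the empty set counts as transitive (see the remark at the end of Section 2).

The main theorem is the following. It combines Theorems 1.1 and 1.2 of Daneshkhah, Devillers and Praeger [1], in the arXiv numbering. The graph may be infinite.

**Theorem 1.** *Let $s\ge1$ and $t=\lceil (s+1)/2\rceil$. Consider the conditions:*

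*(i) $\Sigma$ is $(G,t)$-arc transitive;*

*(ii) $\Gamma$ is locally $(G,s)$-arc transitive;*

*(iii) $\Gamma$ is locally $(G,s)$-distance transitive.*

*Then (i) and (ii) are equivalent and imply (iii). If $s\le 2d-1$, all three are equivalent.*

### Previous work

For odd $s$, the equivalence of (i) and (ii) is due to Giudici, Li and Praeger [4, Theorem 3.10]. The only proof of the whole theorem that I know is in [1]. There, (ii)⇒(i) is split according to the parity of $s$, and (iii)⇒(i) takes four stages:

1. an analysis of edge stabilisers, with an exceptional case for cycles (Lemma 4.1);
2. a separate treatment of $s=2,3$ (Corollary 4.2);
3. an inductive lower bound on the girth (Lemma 4.5);
4. an argument for $s\ge4$ that uses this bound to map one $t$-arc to another.

Devillers, Jin, Li and Praeger [3, Theorem 1.3] later gave a related criterion in terms of line graphs. To conclude arc transitivity, it assumes both a girth bound and transitivity on geodesics.

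For finite $\Sigma$, write $\operatorname{diam}\Gamma=2d+\delta$. Theorem 1.3 of [1] classifies the examples with $2d\le s\le 2d+\delta$ when (a) $s\ge15+\delta$ or (b) $s\le5$. Part (a) uses Weiss's theorem on 8-arc transitive graphs [5], and hence the classification of finite simple groups. Daneshkhah and Devillers [2] completed the classification for all $s\ge2d$. They reduce to Moore graphs and generalised polygons using a theorem of Biggs [6], and then apply the known results on those graphs.

### What is new

- **Section 2 is a complete proof of Theorem 1.** One lemma replaces the four stages above. The proof has no separate girth bound, no split by parity or valency, and no special treatment of $s=2,3$. It cites nothing. The idea of moving the last edge of an arc by the stabiliser of its first edge comes from [1]. The saving comes from inducting on arc transitivity itself, so that each step supplies the distance information needed for the next.
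- **Section 3** obtains the reduction at $s=2d$ as an immediate corollary of the same lemma. It then proves [1, Theorem 1.3(a)] by an elementary eigenvalue calculation.
- **Section 4** recovers [1, Theorem 1.3(b)] and adds the pair $(K_5,A_5)$, which is missing from the lists in [1] and [2, Remark 1.2]. As in [1], naming the graphs and groups in this part uses classical classification results, and I claim no simplification of that step.

## 2. Proof of the main theorem

A path in $\Gamma$ between distinct edges $e$ and $f$ passes through an end of each. Hence

$$\operatorname{dist}_\Gamma(e,f)=2+2\min\{\rho(x,y):x\in e,\ y\in f\}.\tag{1}$$

**Lemma 2.** *Let $r\ge1$, and suppose that*

*(a) every arc of $\Sigma$ of length at most $r$ is a geodesic;*

*(b) $G$ is transitive on the ordered pairs of edges at distance $2r$ in $\Gamma$;*

*(c) some $(r+1)$-arc $P=(v_0,\dots,v_{r+1})$ of $\Sigma$ has span at least $r$.*

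*Then $G$ is transitive on the $(r+1)$-arcs of $\Sigma$.*

*Proof.* Let $Q=(w_0,\dots,w_{r+1})$ be any $(r+1)$-arc. By (a) and the triangle inequality,

$$\rho(w_1,w_r)=r-1,\qquad \rho(w_0,w_r)=\rho(w_1,w_{r+1})=r,\qquad \rho(w_0,w_{r+1})\ge r-1.$$

The first and last edges of $Q$ are distinct (when $r=1$, because $w_0\ne w_2$). By (1), they are at distance $2r$ in $\Gamma$. The same holds for $P$. So by (b), after moving $Q$ by an element of $G$, we may assume that $Q$ and $P$ have the same first edge and the same last edge.

By (a) and (c), the only pair in $\{v_0,v_1\}\times\{v_r,v_{r+1}\}$ at distance $r-1$ is $(v_1,v_r)$. Thus $w_i=v_i$ for $i=1,r$, and hence also for $i=0,r+1$.

If $Q\ne P$, take the largest $i$ with $w_i\ne v_i$, so that $1<i<r$. Then $(v_1,\dots,v_i,v_{i+1},w_i)$ is an arc of length $i+1\le r$ and span $\rho(w_1,w_i)=i-1$. This contradicts (a), so $Q=P$. ∎

*Proof of Theorem 1.* Each of the three conditions makes $G_v$ transitive on the edges at $v$, for every vertex $v$. Since $\Sigma$ is connected, we may therefore assume that $G$ is transitive on edges.

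**(i)⇔(ii).** Take a $j$-arc of $\Gamma$ with $j\ge1$. Wherever it begins or ends at an edge, prolong it to the other end of that edge. Then list only its vertices. For each vertex $v$ and each edge $e$, this gives bijections compatible with the action of $G$:

$$\begin{aligned}
\{j\text{-arcs of }\Gamma\text{ starting at }v\}&\longleftrightarrow\{\lceil j/2\rceil\text{-arcs of }\Sigma\text{ starting at }v\},\\
\{j\text{-arcs of }\Gamma\text{ starting at }e\}&\longleftrightarrow\{\lceil (j+1)/2\rceil\text{-arcs of }\Sigma\text{ with first edge }e\}.
\end{aligned}$$

In the second line, $e$ may be traversed in either direction. The two bijections show that (i) implies (ii). The second, together with edge transitivity, shows that (ii) implies (i).

**(ii)⇒(iii).** Every point at distance $j$ from $x$ is the end of a $j$-arc starting at $x$.

**(iii)⇒(i) when $s\le2d-1$.** Here $t\le d$. Since $G_e$ interchanges the ends of $e$, the group $G$ is transitive on 1-arcs. Suppose that $\Sigma$ is $(G,r)$-arc transitive with $1\le r<t$. We check the hypotheses of Lemma 2.

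As $r+1\le d$, there is a geodesic $P$ of length $r+1$, which gives (c). Every arc of positive length at most $r$ is an image of an initial segment of $P$, which gives (a). As $2r\le 2t-2\le s$, condition (iii) and edge transitivity give (b).

So $\Sigma$ is $(G,r+1)$-arc transitive, and (i) follows by induction. ∎

**Remark on conventions.** The definitions in [1] also require a $t$-arc, an $s$-arc, or a pair at distance $s$, respectively, to exist. If $s\le2d-1$, they all exist. In general, (i) and (ii) force $\Sigma$ to be regular, so arcs of every length exist unless $\Sigma=K_2$. The convention therefore affects the two equivalences only for $\Sigma=K_2$ and $s=2$. In that case $\Gamma$ has a 2-arc and $\Sigma$ has none, so it must be excluded from [1, Theorem 1.1] as literally stated.

## 3. The boundary case

**Corollary 3.** *Suppose that $d$ is finite and $\Gamma$ is locally $(G,2d)$-distance transitive. Then $\Sigma$ is $(G,d)$-arc transitive, its arcs of length at most $d$ are geodesics, and one of the following holds:*

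*(P) every $(d+1)$-arc has span $d-1$;*

*(M) every $(d+1)$-arc has span $d$, and $\Sigma$ is $(G,d+1)$-arc transitive.*

*Proof.* Theorem 1 with $s=2d-1$ gives $(G,d)$-arc transitivity. Some $d$-arc is a geodesic, so all arcs of length at most $d$ are geodesics. Hence every $(d+1)$-arc has span $d-1$ or $d$. If one has span $d$, then Lemma 2 with $r=d$ gives (M). ∎

The two cases correspond to generalised polygons and Moore graphs; compare [2, Lemma 2.6].

From now on $\Sigma$ is finite. The next bound is known [2, Corollary 1.3]. We prove it directly, by the eigenvalue multiplicity method of Feit and Higman [7], Singleton [8], Bannai and Ito [9], and Damerell [10]. None of their theorems is assumed.

**Theorem 4.** *If $\Gamma$ is locally $(G,2d)$-distance transitive and $\Sigma$ has valency $k\ge3$, then $d\le6$.*

*Proof.* Suppose that $d\ge7$. Let $q=k-1$, let $n$ be the number of vertices, and let $A$ be the adjacency matrix of $\Sigma$.

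**Step 1: the eigenvalues.** Let $\theta\ne k$ be an eigenvalue of multiplicity $m$, and let $E$ be the orthogonal projection onto its eigenspace. Since $E$ commutes with $G$, Corollary 3 shows that $E_{xy}$ depends only on $\rho(x,y)$. It also shows that, for $0\le i\le d+1$, the entry of $E$ at the two ends of an $i$-arc is a number $a_i$ independent of the arc.

Taking the trace gives $a_0=m/n$. With $a_{-1}:=a_1$, the equation $EA=\theta E$ gives $\theta a_i=a_{i-1}+qa_{i+1}$ for $0\le i\le d$. So the differences $y_i=a_i-a_{i+1}$ satisfy

$$y_0=\frac{m(k-\theta)}{nk}\neq0,\qquad y_{-1}=-y_0,\qquad \theta y_i=y_{i-1}+qy_{i+1}\quad(0\le i<d).$$

Moreover, $y_d=0$ in case (M), and $y_d=-y_{d-1}$ in case (P).

Define polynomials by $F_0=1$, $F_1=x+1$ and $F_{i+1}=xF_i-qF_{i-1}$. By induction, $q^iy_i=F_i(\theta)y_0$ and

$$F_i(2\sqrt q\cos\varphi)=q^{(i-1)/2}\,\frac{\sqrt q\,\sin((i+1)\varphi)+\sin (i\varphi)}{\sin\varphi}\qquad(0<\varphi<\pi).\tag{2}$$

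Put $F=F_d$ in case (M), and $F=F_d+qF_{d-1}$ in case (P). Then $F$ is a monic integer polynomial of degree $d$, and $F(\theta)=0$. The matrices $I,A,\dots,A^d$ are linearly independent, so $A$ has at least $d$ distinct eigenvalues other than $k$. Hence every root of $F$ is such an eigenvalue.

**Step 2: the multiplicities.** Fix an edge $\{u,v\}$. For $0\le i<d$, exactly $q^i$ vertices lie at distance $i$ from $u$ and $i+1$ from $v$. Indeed, these vertices are the ends of the $(i+1)$-arcs beginning with $(v,u)$. Those ends are distinct, by the argument in the last paragraph of the proof of Lemma 2.

The vector $E(\mathbf 1_u-\mathbf 1_v)$ has entry $y_i$ at these vertices. It has entry $-y_i$ when the roles of $u$ and $v$ are exchanged, and entry $0$ at vertices equidistant from $u$ and $v$. Since $E$ is an orthogonal projection, the squared length of this vector is $2y_0$. Thus $\sum_{i=0}^{d-1}q^iy_i^2=y_0$.

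Put $z_i=q^{i/2}y_i/y_0$ and $S=\sum_{i=0}^{d-1}z_i^2=1/y_0$. Then

$$R:=(k-\theta)S=nk/m\quad\text{is rational}.\tag{3}$$

To evaluate $S$, put $c=\theta/\sqrt q$. We have $z_{-1}=-q^{-1/2}$, $z_0=1$ and $z_{i+1}=cz_i-z_{i-1}$. It follows that $C=z_i^2-cz_iz_{i-1}+z_{i-1}^2$ is constant for $0\le i\le d$, and taking $i=0$ gives $C=(k+\theta)/q$. Squaring the recurrence gives

$$(4-c^2)z_i^2=2C-(z_{i+1}^2-2z_i^2+z_{i-1}^2).$$

Summing over $0\le i<d$ and multiplying by $q$, we obtain

$$(4q-\theta^2)S=2d(k+\theta)+q-1+q(z_{d-1}^2-z_d^2).\tag{4}$$

**Step 3: case (P).** By (2), $\theta=2\sqrt q\cos(\pi/d)$ is a root of $F$. Here $z_d=-\sqrt q\,z_{d-1}$, so $C=(k+\theta)z_{d-1}^2$. Hence $z_{d-1}^2=1/q$ and $z_d^2=1$. By (3) and (4),

$$R=2d\,\frac{k^2-\theta^2}{4q-\theta^2}=2d\left(1+\frac{(q-1)^2}{4q-\theta^2}\right).$$

So $\theta^2/q=4\cos^2(\pi/d)$ is rational. Being an algebraic integer, it is an integer. But for $d\ge7$ it lies strictly between $3$ and $4$, a contradiction.

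**Step 4: case (M).** For $1\le j\le d$, the function $\sqrt q\sin((d+1)\varphi)+\sin(d\varphi)$ equals

$$(-1)^{j+1}\sin\varphi\ \text{ at }\ \varphi=\frac{j\pi}{d+1},\qquad (-1)^j(\sqrt q-1)\sin\frac\varphi2\ \text{ at }\ \varphi=\frac{j\pi}{d+1/2}.$$

It therefore has a zero $\varphi_j$ strictly between these two angles. The $d$ intervals are disjoint and lie in $(0,\pi)$. By (2), the roots of $F$ are the numbers $\theta_j=2\sqrt q\cos\varphi_j$, and $|\theta_j|<2\sqrt q$.

Since $\varphi_j+\varphi_{d+1-j}>\pi$, each of the $d$ numbers $\theta_j+\theta_{d+1-j}$ is negative. Their sum is $-2$, because $F=x^d+x^{d-1}+\cdots$. So they are not all integers. Hence some root $\theta$ of $F$ is not an integer, and is therefore irrational.

Put $g=2d+1$ and $b=g(q-1)+k$. In case (M) we have $z_d=0$ and $z_{d-1}^2=C$, so (4) reads $(4q-\theta^2)S=g(k+\theta)+q-1$. Multiplying by $k-\theta$ and rearranging gives

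$$(R-g)(4q-\theta^2)=(q-1)(b-\theta).$$

The right side is nonzero, so $\sigma=(q-1)/(R-g)$ is a well-defined nonzero rational number. The minimal polynomial of $\theta$ is therefore $x^2-\sigma x+\sigma b-4q$. It divides $F$, so $\sigma$ is an integer and the other root $\theta'$ is a root of $F$. Consequently

$$b\le|\sigma b|=|\theta\theta'+4q|<8q.$$

But $g\ge15$ and $q\ge2$ give $b\ge16q-14>8q$, a contradiction. ∎

**Corollary 5** ([1, Theorem 1.3(a)]). *Let $2d\le s\le2d+\delta$ and $s\ge15+\delta$. Then $\Gamma$ is locally $(G,s)$-distance transitive if and only if $\Sigma=C_n$ and $G=D_{2n}$, where either $n=s$, or $n=s+1$ is odd.*

*Proof.* The inequalities give $d\ge8$. If $\Gamma$ is locally $(G,s)$-distance transitive, then $\Sigma$ is regular by Corollary 3, and is a cycle $C_n$ by Theorem 4. Transitivity on 1-arcs forces $G=D_{2n}$. The range of $s$ becomes $2\lfloor n/2\rfloor\le s\le n$, which gives the stated values of $n$. Conversely, $D_{2n}$ is transitive on the arcs of $C_n$ of each length, so Theorem 1 applies. ∎

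## 4. The cases $2d\le s\le5$

This section alone uses outside results, namely the following.

- **(K)** Kantor [11]. The permutation groups of degree at least 8 that are transitive on 4-subsets but not 4-transitive are $\mathrm{PSL}(2,8)$ and $\mathrm{P\Gamma L}(2,8)$ of degree 9, and $\mathrm{P\Gamma L}(2,32)$ of degree 33.
- **(HS)** Hoffman and Singleton [12], and Aschbacher [13]. A distance transitive graph of diameter 2 and girth 5 is $C_5$, the Petersen graph, or the Hoffman–Singleton graph.
- **(At)** [14, p. 34]. The Hoffman–Singleton graph has automorphism group $H.2$ of order $252000$, where $H=\mathrm{PSU}(3,5)$. The vertex and edge stabilisers in $H$ are $A_7$ and $M_{10}$, and every proper subgroup of $H$ has index at least 50.

**Theorem 6** ([1, Theorem 1.3(b)], corrected). *Let $2d\le s\le\min\{5,2d+\delta\}$. Then $\Gamma$ is locally $(G,s)$-distance transitive exactly in the following cases.*

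| $\Sigma$ | $s$ | $G$ |
|---|---|---|
| $K_2$ | 2 | $S_2$ |
| $K_n$, $n\ge3$ | 2, 3 | 3-transitive |
| $K_n$, $n\ge4$ | 4 | 4-transitive, or $A_5$ with $n=5$, or $\mathrm{P\Gamma L}(2,8)$ with $n=9$ |
| $K_{n,n}$, $n\ge2$ | 4 | transitive on 2-arcs and on ordered pairs of disjoint edges |
| $C_5$ | 4, 5 | $D_{10}$ |
| Petersen | 4, 5 | $S_5$ |
| Hoffman–Singleton | 4, 5 | $H$ or $H.2$ |

The condition for $K_{n,n}$ restates those of [1, Proposition 5.2].

*Proof.* We have $d\le2$, and the case $K_2$ is trivial. Whenever (P) fails and $s\in\{2d,2d+1\}$, Corollary 3 and Theorem 1 show that local $(G,s)$-distance transitivity is equivalent to $(G,d+1)$-arc transitivity. This settles $K_n$ for $s=2,3$.

**$K_n$ with $s=4$.** Besides 3-transitivity, the only requirement is transitivity on ordered pairs of disjoint edges. Equivalently, $G$ is transitive on 4-subsets, and the stabiliser of a 4-subset induces $S_4$ or $A_4$ on it. The first alternative is 4-transitivity.

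In the second alternative, no involution fixes two vertices, since it would induce a transposition on some 4-subset. So the pointwise stabiliser of two vertices has odd order. This order is divisible by $n-2$, by 3-transitivity. It is also divisible by $\binom{n-2}{2}$, since $G$ has two orbits of equal size on ordered 4-tuples of distinct vertices. Hence $n\equiv1\pmod4$.

If $n=5$, then $G=A_5$. Otherwise (K) applies. Its three groups have two-point stabilisers of orders $7$, $21$ and $155$, so divisibility by $\binom{n-2}2$ leaves only $\mathrm{P\Gamma L}(2,8)$.

Conversely, $A_5$ and $\mathrm{P\Gamma L}(2,8)$ are 3-transitive and transitive on 4-subsets. In each group only the identity fixes four vertices, and the stabiliser of a 4-subset has order $60/5=1512/126=12$. It therefore induces $A_4$, as required.

**$d=2$, case (P).** There are no triangles, and every 3-arc has adjacent ends. So for an edge $\{u,v\}$, the neighbourhoods of $u$ and $v$ are disjoint and completely joined to each other. Regularity and connectedness give $\Sigma=K_{n,n}$, for which $\operatorname{diam}\Gamma=4$.

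By Theorem 1, local $(G,3)$-distance transitivity is equivalent to 2-arc transitivity. This also gives transitivity on pairs of vertices at distance 4 in $\Gamma$. The remaining pairs at distance 4 are the pairs of disjoint edges.

**$d=2$, case (M).** Here $\Sigma$ is distance transitive of girth 5, so it is one of the three graphs in (HS). It remains to find their 3-arc transitive groups. The full automorphism groups $D_{10}$ of $C_5$ and $S_5$ of the Petersen graph act regularly on the 10 and 120 three-arcs, respectively. This settles those two graphs.

The Hoffman–Singleton graph has $12600$ three-arcs. A group transitive on them has index at most 20 in $H.2$, and so contains $H$ by (At).

Conversely, $H$ is transitive on 1-arcs. The stabiliser $A_6$ of a 1-arc $(u,v)$ acts naturally on the six other neighbours of $u$, and on the six other neighbours of $v$. An element of $M_{10}\setminus A_6$ interchanges these two sets. It also interchanges the two conjugacy classes of subgroups $A_5$ in $A_6$. So the two actions are inequivalent, and a point stabiliser in one is transitive in the other. Thus $H$, and with it $H.2$, is transitive on 3-arcs. ∎
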